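\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[centering,margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ha}[1]{\left\langle#1\right\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\Acr{\mathscr A}
\def\Lbb{\mathbb L}
\def\Tbb{\mathbb T}
\def\Dh{\widehat{\mathcal D}}
\def\Oc{\mathcal O}
\def\Sc{\mathcal S}
\def\Mc{\mathcal M}
\def\Prm{\mathrm P}
\def\Qrm{\mathrm Q}
\def\Pt{\widetilde{\mathrm P}}
\def\Ad{\operatorname{Ad}}
\def\Gr{\mathrm{Gr}}
\def\loc{\mathrm{loc}}
\def\la{\lambda}
\def\eps{\varepsilon}

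\title[Coulomb branches and a Whittaker series]{Cluster structures on $K$-theoretic Coulomb branches via a Whittaker series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schrader and Shapiro proved that the quantized $K$-theoretic Coulomb branch algebra of a quiver gauge theory without 1-cycles is isomorphic to the quantum universally Laurent algebra of an explicit seed. We give a short proof over $\Z[q^{\pm1}]$, by showing that the two algebras are conjugate in a ring of formal $q$-difference operators. The conjugating series does not depend on the arrows of the quiver. The proof also applies to quivers with 1-cycles.
\end{abstract}

\maketitle

\section{Introduction}

Braverman, Finkelberg, and Nakajima~\cite{Nak16,BFN18} attach to a complex reductive group $G$ and a representation $N$ an ind-scheme $\mathscr R_{G,N}$ over the affine Grassmannian of $G$. Under convolution, its equivariant $K$-theory is a ring called the \emph{quantized $K$-theoretic Coulomb branch algebra}. In physics this ring appears as an algebra of line operators in a $4d$ $\mathcal N=2$ gauge theory, and the work of Gaiotto, Moore, and Neitzke~\cite{GMN13} led to the expectation that it has a cluster structure. Cautis and Williams~\cite{CW19} established this for $G=GL_d$ and $N=0$. Schrader and Shapiro~\cite[Theorem~5.13]{SS19} established it for the gauge theory of any quiver $\Gamma$ without 1-cycles: the Coulomb branch algebra $\Acr_\Gamma$ is isomorphic to the universally Laurent algebra $\Lbb_\Gamma$ of an explicit seed $\Pi_\Gamma$.

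In this article we give a simpler proof of their theorem, see Theorem~\ref{thm:main}. We work over $\Z[q^{\pm1}]$ with the full flavor torus, and we obtain the same isomorphism as they do. The assumption on 1-cycles turns out to be unnecessary. Two standard results are used without proof: the basic properties of equivariant localization for Coulomb branches (Proposition~\ref{prop:bfn}), and the Berenstein--Zelevinsky theorem that universal Laurentness can be tested on single mutations (Theorem~\ref{thm:bz}). Neither relates Coulomb branches to cluster algebras.

The proof in~\cite{SS19} starts from the isomorphism $\Lbb_0\simeq\Acr_0$ for the pure gauge theory. That isomorphism is obtained from $q$-Whittaker polynomials, generators found in~\cite{CW19}, and the theorem of Goodearl and Yakimov~\cite{GY21} on quantum unipotent cells. Each arrow of $\Gamma$ then imposes one condition on each side. The two conditions are matched by means of the Baxter mutation sequences and their spectral theory from~\cite{SS25}, together with an intermediate algebra defined by residues.

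We keep the division into a pure theory and one condition per arrow, and replace both steps. We place all the algebras in one ring $\Dh$ of formal $q$-difference operators, and define a series $\Sc\in\Dh$ by a one-line recursion. In Section~\ref{sec:pure} we show that $\Sc\Lbb_0\Sc^{-1}=\Acr_0$ by comparing leading terms. The main observation concerns the arrows. In $\Dh$, the cluster condition and the Coulomb branch condition attached to an arrow $a$ are \emph{the same}: both say that an element lies in a subring $\Dh_{\chi_a}$ determined by the lowest weight $\chi_a$ of the corresponding summand of $N$. The series $\Sc^{\pm1}$ involve only shifts by sums of negative roots, and these pair nonnegatively with a lowest weight. It follows at once that $\Sc^{\pm1}\in\Dh_{\chi_a}$, so conjugation by $\Sc$ preserves the condition.

Several ingredients have earlier sources. The seed, and the automorphisms $\tau$ and $\gamma$ of Section~\ref{sec:pure}, are taken from~\cite{SS19}. Proposition~\ref{prop:matter} is a variant of~\cite[Proposition~2.10]{SS19}, which is related to Teleman's description of Coulomb branches~\cite{Tel21}; Klyuev~\cite{Kly26} proves a homological analogue by the same leading-term argument. The series $\Sc$ is an operator form of the series eigenfunction of the $q$-Toda chain~\cite{Eti99}, and its defining equation is a version of the fermionic recursion of~\cite{FFJMM09}. Di~Francesco and Kedem discovered the $Q$-system relation of Lemma~\ref{lem:Q} in~\cite{DFK18}, and they use the time evolution of the $Q$-system to study Toda eigenfunctions in~\cite{DFK21}. Multiplying minuscule monopoles to produce all leading terms is the method of~\cite[Section~6]{BFN18} and~\cite{Wee19}. We prove everything that we need from this list.

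Finally, Liu~\cite{Liu26} has recently used the theorem of Schrader and Shapiro as an input for monoidal categorification in the case of certain star-shaped quivers. In the direction of 1-cycles, a cluster embedding of the $GL_2$ spherical double affine Hecke algebra appears in~\cite{DFKSS24}.

\subsection*{Notations}
We write $\Ad_g(A)=gAg^{-1}$. Products $\prod_{k=1}^n$ with $n\le0$ equal $1$. If $M$ is a subset of a $\Q(q)$-algebra, then $\Q(q)M$ is its span. The quantum dilogarithm is the series
\begin{equation}\label{eq:psi}
\Psi(y)=\prod_{k\ge0}(1-q^{2k+1}y)^{-1}\in\Q(q)[[y]],\qquad \Psi(q^2y)=(1-qy)\Psi(y).
\end{equation}

\section{Coulomb branches of quivers}

\subsection{The gauge theory of a quiver}
Let $\Gamma$ be a finite quiver with nodes $\Gamma_0$ and arrows $\Gamma_1$, possibly with 1-cycles. Every node $i$ has a dimension $d_i\ge1$ and is either a \emph{gauge} node or a \emph{flavor} node. A flavor node has $d_i=1$ and meets a single arrow, whose other end is a gauge node. Set
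$$
G=\prod_{i\ \mathrm{gauge}}GL_{d_i},\qquad N=\bigoplus_{a\in\Gamma_1}N_a,\qquad N_{a\colon i\to j}=\operatorname{Hom}(\C^{d_i},\C^{d_j}),
$$
and let $T$ and $W$ be the diagonal torus and Weyl group of $G$. Fix a homomorphism $\theta\colon\Z^{\Gamma_1}\to\Z^g$ that restricts to an isomorphism $H_1(\Gamma,\Z)\simeq\Z^g$. The flavor torus $T_F$ is the product of the groups $GL_1$ at the flavor nodes with $(\C^\times)^g$. The last factor acts on $N_a$ by the character $\theta(a)$.

The weight lattice of $T\times T_F$ is $\Pt=\bigoplus_{i\in\Gamma_0}\bigoplus_{r=1}^{d_i}\Z\eps_{i,r}\oplus\Z^g$. We give it the symmetric form $\ha{\cdot,\cdot}$ for which the $\eps_{i,r}$ at gauge nodes are orthonormal and the weights of $T_F$ span the kernel. The former vectors span a lattice $\Prm$, which we identify with the coweight lattice of $T$. The simple roots $\eps_{i,r}-\eps_{i,r+1}$ generate a lattice $\Qrm$ and a monoid $\Qrm_+$, and we write $\mu\le\la$ if $\la-\mu\in\Qrm_+$. The fundamental coweights are $\varpi_{i,n}=\eps_{i,1}+\dots+\eps_{i,n}$ for $1\le n\le d_i$, and $W_\la$ is the stabilizer of $\la$.

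For $a\colon i\to j$, the weights of $N_a$ are $\eps_{j,s}-\eps_{i,r}+\theta(a)$. The lowest one is
\begin{equation}\label{eq:lowest}
\chi_a=\eps_{j,d_j}-\eps_{i,1}+\theta(a),\qquad\text{and}\qquad \ha{\chi_a,\beta}\le0\quad\text{for all }\beta\in\Qrm_+.
\end{equation}

\begin{lemma}\label{lem:basis}
The simple roots and the weights $\chi_a$, $a\in\Gamma_1$, form part of a basis of $\Pt$.
\end{lemma}

\begin{proof}
The image of $\chi_a$ in $\Pt/\Qrm=\Z^{\Gamma_0}\oplus\Z^g$ is $(\partial a,\theta(a))$, where $\partial$ is the boundary map of the graph. Since $\theta$ maps $\ker\partial$ isomorphically onto $\Z^g$, the map $(\partial,\theta)$ is injective and its cokernel is the free group $H_0(\Gamma,\Z)$.
\end{proof}

In particular, different summands $N_a$ have no weight in common. So each weight of $N$ that is nontrivial on $T$ has multiplicity one and is $W$-conjugate to some $\chi_a$.

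Let $\mathscr R_{G,N}$ be the space of pairs $[h,n]\in G((z))\times_{G[[z]]}N[[z]]$ with $hn\in N[[z]]$. Let $\widetilde\C^\times$ be the torus, with character $q$, that scales $z$ with weight $2$ and $N$ with weight $1$. We study the convolution algebras
$$
\Acr_\Gamma=K_{(G\times T_F)[[z]]\rtimes\widetilde\C^\times}(\mathscr R_{G,N}),\qquad
\Acr_0=K_{(G\times T_F)[[z]]\rtimes\widetilde\C^\times}(\Gr_G).
$$
The second is the algebra of the \emph{pure} theory, in which $N$ is replaced by $0$.

\subsection{Localization and leading terms}
Let $R=\bigoplus_{\nu\in\Pt}\Z[q^{\pm1}]w_\nu$ be the group ring of $\Pt$, and put $w_{i,r}=w_{\eps_{i,r}}$. Let $R_\loc$ be obtained from $R$ by inverting $1-q^{2k}w_\alpha$ for all roots $\alpha$ and all $k\in\Z$. We define $\Dh$ to be the ring of formal sums
$$
A=\sum_{\mu\in\Prm}h_\mu D_\mu,\qquad h_\mu\in\operatorname{Frac}(R),\qquad D_\mu D_\la=D_{\mu+\la},\qquad D_\mu w_\nu=q^{2\ha{\mu,\nu}}w_\nu D_\mu,
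$$
whose support lies in a finite union of sets $\la-\Qrm_+$. If a subring $S\subset\operatorname{Frac}(R)$ is stable under the shifts $\Ad_{D_\mu}$, then the sums with coefficients in $S$ form a subring $\Dh(S)$.

We call $h_\la D_\la$ a \emph{leading term} of $A$ if $\la$ is a maximal element of the support. Every $A\neq0$ has one. The expression ``$hD_\la+\text{lower terms}$'' means that all other terms have degree $\mu<\la$. Such an element of $\Dh(S)$ is invertible in $\Dh(S)$ when $h$ is a unit of $S$.

\begin{lemma}\label{lem:triang}
Let $\Mc'\subset\Mc$ be additive subgroups of $\Dh$. Suppose that whenever $hD_\la$ is a leading term of an element of $\Mc$, the coweight $\la$ is dominant and $\Mc'$ contains an element $hD_\la+\text{lower terms}$. Then $\Mc'=\Mc$.
\end{lemma}

\begin{proof}
Given $A\in\Mc$, only finitely many dominant coweights are less than or equal to a point of its support. If $A\ne0$, cancelling a leading term by an element of $\Mc'$ makes this finite set smaller. The claim follows by induction.
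\end{proof}

Let $\rho=\sum(1-r)\eps_{i,r}\in\Prm$. For dominant $\la$ we set
$$
\delta_\la=\prod_{\alpha>0}\prod_{k=1}^{\ha{\alpha,\la}}\big(1-q^{2-2k}w_{-\alpha}\big),\qquad X_\la=q^{\ha{\rho,\la}}\delta_\la^{-1}D_\la.
$$
Since $\delta_{\la+\la'}=\delta_\la\Ad_{D_\la}(\delta_{\la'})$, we have $X_\la X_{\la'}=X_{\la+\la'}$. We extend the definition multiplicatively to all $\mu\in\Prm$, so that
\begin{equation}\label{eq:X}
X_\mu\in R_\loc^\times D_\mu,\qquad X_\mu w_\nu=q^{2\ha{\mu,\nu}}w_\nu X_\mu.
\end{equation}
We also set
$$
m_{\chi,\mu}=\prod_{k=1}^{-\ha{\chi,\mu}}\big(1-q^{2k-1}w_{-\chi}\big),\qquad m_\mu=\prod_{\chi\text{ a weight of }N}m_{\chi,\mu}.
$$

\begin{prop}[Braverman--Finkelberg--Nakajima]\label{prop:bfn}
Equivariant localization gives embeddings of $\Z[q^{\pm1}]$-algebras $R^W\subset\Acr_\Gamma\subset\Acr_0\subset\Dh$ with the following properties.
\begin{enumerate}
\item Each element of $\Acr_\Gamma$ is a finite $W$-invariant sum $\sum h_\mu D_\mu$ with $h_\mu\in m_\mu R_\loc$.
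\item Each leading term of an element of $\Acr_\Gamma$ has the form $fm_\la X_\la$ with $\la$ dominant and $f\in R^{W_\la}$. For all such $\la$ and $f$, the algebra $\Acr_\Gamma$ contains an element $fm_\la X_\la+\text{lower terms}$.
\end{enumerate}
The same statements hold for $\Acr_0$, with all $m_\mu$ replaced by $1$.
\end{prop}

These are the $K$-theoretic versions of results in~\cite[Sections~5 and~6]{BFN18}; see also~\cite[Remark~3.9]{BFN18}, \cite[Appendix~A]{BFN19}, and~\cite[Section~8]{FT19}. We recall their origin in order to fix conventions, which are those of~\cite{SS19}. The embedding of $\Acr_\Gamma$ first inverts the pushforward from the abelian theory $(T,N)$, which requires only the denominators in $R_\loc$. It then restricts to the zero section, which multiplies the term of degree $\mu$ by the Euler class $m_\mu$ of $z^\mu N[[z]]/(z^\mu N[[z]]\cap N[[z]])$. Taking these steps in the opposite order, one passes through $\Acr_0$. This gives~(1). For~(2), the part of $\mathscr R_{G,N}$ over the orbit $\Gr_G^\la$ has equivariant $K$-group $R^{W_\la}$, and extensions of these classes to the closures span $\Acr_\Gamma$. An extension of $f$ is supported in degrees $\mu\le\la$. Its coefficient at $D_\la$ is $fm_\la/\delta_\la$, because $\delta_\la$ is the Euler class of the tangent space to $\Gr_G^\la$ at $z^\la$.

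When a gauge node $i$ is fixed we drop it from the notation. The orbit $\Gr_G^{\varpi_n}$ is a Grassmannian, and the $m$-th power of the determinant of its tautological quotient bundle gives the \emph{minuscule monopole operator}
\begin{equation}\label{eq:M}
M_{n,m}=\sum_{\substack{J\subset\{1,\dots,d\}\\|J|=n}}w_J^m\prod_{r\in J,\ s\notin J}\frac1{1-w_s/w_r}\,D_J\ \in\Acr_0,\qquad m\in\Z.
\end{equation}
Here $w_J=\prod_{r\in J}w_r$ and $D_J=\prod_{r\in J}D_{\eps_r}$. In particular $M_{0,0}=1$. The element $M_{d,0}=D_{\varpi_d}$ is invertible in $\Acr_0$, its inverse being the class of the point orbit of $-\varpi_d$.

\subsection{One condition for each arrow}
Let $\chi$ be $W$-conjugate to some $\chi_a$. By Lemma~\ref{lem:basis}, $\chi$ is primitive and no nonzero multiple of it lies in $\Qrm$. Hence the elements $1-q^{2k-1}w_{-\chi}$, $k\in\Z$, are prime in the factorial ring $R$, and they do not divide $1-q^{2l}w_\beta$ for $0\ne\beta\in\Qrm$. Let $\Oc_\chi$ be the ring of fractions whose denominators are divisible by none of these primes. It is stable under the shifts, and
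\begin{equation}\label{eq:O}
\Oc_\chi\text{ contains }R_\loc,\ \Q(q),\text{ and }(1-q^{2l}w_\beta)^{-1}\text{ for all }l\in\Z,\ 0\neq\beta\in\Qrm.
\end{equation}
Define
$$
\Dh_\chi=\Big\{\sum h_\mu D_\mu\in\Dh\ \Big|\ h_\mu\in m_{\chi,\mu}\Oc_\chi\text{ for all }\mu\Big\}.
$$
By~\eqref{eq:X} and~\eqref{eq:O}, one may replace $D_\mu$ by $X_\mu$ in this definition.

The set $\Dh_\chi$ is a subring of $\Dh$. Indeed, $\Ad_{\Psi(w_{-\chi})}$ defines an automorphism of $\Dh$ that multiplies $h_\mu$ by $\Psi(w_{-\chi})/\Psi(q^{-2\ha{\chi,\mu}}w_{-\chi})$. By~\eqref{eq:psi} this factor is $m_{\chi,\mu}^{-1}$ if $\ha{\chi,\mu}\le0$, and lies in $R$ otherwise. So $\Dh_\chi$ is the intersection of $\Dh(\Oc_\chi)$ with its preimage under an automorphism.

\begin{prop}\label{prop:matter}
We have $\Acr_\Gamma=\Acr_0\cap\bigcap_{a\in\Gamma_1}\Dh_{\chi_a}$.
\end{prop}

\begin{proof}
The inclusion $\subset$ follows from Proposition~\ref{prop:bfn}(1). Let $A$ belong to the right-hand side, and let $fX_\la$ be a leading term of $A$. Then $\la$ is dominant and $f\in R^{W_\la}$. Being $W$-invariant, $A$ lies in $\Dh_\chi$ for every $W$-conjugate $\chi$ of every $\chi_a$. So $m_{\chi,\la}$ divides $f$ in $R$ for every weight $\chi$ of $N$. The weights with $\ha{\chi,\la}<0$ have multiplicity one and no two of them are opposite, so these divisors are pairwise coprime. Their product $m_\la$ is $W_\la$-invariant, hence $f\in m_\la R^{W_\la}$. Now apply Proposition~\ref{prop:bfn}(2) and Lemma~\ref{lem:triang}.
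\end{proof}

\section{Universally Laurent algebras}

Let $\Lambda$ be a lattice with an integral skew form $(\cdot,\cdot)$. Its \emph{quantum torus} $\Tbb$ has a $\Z[q^{\pm1}]$-basis $\{Y_\xi\}_{\xi\in\Lambda}$ with $Y_{\xi+\eta}=(-q)^{(\xi,\eta)}Y_\xi Y_\eta$. The \emph{exponents} of an element of $\Tbb$ are the $\xi$ for which its coefficient at $Y_\xi$ is nonzero. A \emph{seed} $\Pi$ is a subset of a basis of $\Lambda$, whose elements are the mutable directions. Mutation in a direction $e\in\Pi$ replaces $e$ by $-e$ and each other $e'\in\Pi$ by $e'+\max\{0,(e',e)\}e$, and it acts on the fraction field of $\Tbb$ by $\Ad_{\Psi(Y_{-e})}$. The \emph{universally Laurent algebra} $\Lbb_\Pi$ consists of the elements of $\Tbb$ that stay Laurent under all finite sequences of mutations.\footnote{We use the convention of the computations in~\cite[Sections~4--5]{SS19}. Conjugating in the opposite direction replaces $\Pi$ by $-\Pi$, which gives an isomorphic algebra.}

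\begin{theorem}[{\cite[Theorem~5.1]{BZ05}}]\label{thm:bz}
We have $\Lbb_\Pi=\bigcap_{e\in\Pi}\Lbb_e$, where
$$
\Lbb_e=\{B\in\Tbb\mid \Ad_{\Psi(Y_{-e})}(B)\in\Tbb\}.
$$
\end{theorem}

The result in~\cite{BZ05} is stated for compatible pairs. Any seed extends to a compatible pair in the unimodular lattice $\Lambda\oplus\Lambda^*$. Mutations preserve the $\Lambda^*$-grading, and the statement above is the part of degree zero.

Write $B=\sum_nB_n$, where $B_n$ collects the monomials $Y_\xi$ with $(e,\xi)=n$. Conjugation by $\Psi(Y_{-e})$ multiplies $B_n$ on the left by $\Psi(Y_{-e})/\Psi(q^{-2n}Y_{-e})$. By~\eqref{eq:psi},
\begin{equation}\label{eq:div}
B\in\Lbb_e\iff B_n\in\prod_{k=1}^{-n}\big(1-q^{2k-1}Y_{-e}\big)\,\Tbb\quad\text{for all }n<0.
\end{equation}
This is a divisibility condition on Laurent polynomials in $Y_e$, imposed separately on each line $\xi+\Z e$. We record three immediate consequences.
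\begin{itemize}
\item[(L1)] If $(e,\xi)\ge0$, then $Y_\xi\in\Lbb_e$. If $(e,\xi)=-1$, then $Y_\xi+Y_{\xi\pm e}\in\Lbb_e$.
\item[(L2)] If a line $\xi+\Z e$ contains exponents of $B\in\Lbb_e$, then the first and last of them are at least $-(e,\xi)$ steps apart.
\item[(L3)] We have $\Tbb\cap\Q(q)\Lbb_\Pi=\Lbb_\Pi$, since the divisors in~\eqref{eq:div} have constant term $1$.
\end{itemize}

\section{Pure gauge theories and the Whittaker series}\label{sec:pure}

\subsection{The Toda seed}
From now on $\Lambda=\Pt\oplus\Prm$. We write $p_\nu=(\nu,0)$ and $x_\mu=(0,\mu)$, and take the skew form with both summands isotropic and $(p_\nu,x_\mu)=\ha{\nu,\mu}$. By~\eqref{eq:X}, the formula
$$
Y_{p_\nu+x_\mu}=(-q)^{\ha{\nu,\mu}}w_\nu X_\mu
$$
identifies $\Tbb$ with the subring $\bigoplus_\mu RX_\mu$ of $\Dh$. The \emph{Toda seed} $\Pi_0$ consists of the vectors
$$
s_\alpha=-x_\alpha,\qquad t_\alpha=p_\alpha+x_\alpha,
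$$
where $\alpha$ runs over the simple roots of $G$. We put $\Lbb_0=\Lbb_{\Pi_0}$. Note that
\begin{equation}\label{eq:pairings}
(s_\alpha,p_\nu+x_\mu)=\ha{\alpha,\nu},\qquad (t_\alpha,p_\nu+x_\mu)=\ha{\alpha,\mu-\nu}.
\end{equation}
By (L1), the algebra $\Lbb_0$ contains $X_\la$ for dominant $\la$, and $w_\nu$ for $W$-invariant $\nu$.

\subsection{The Whittaker series}
Let $\gamma$ be the automorphism of $\Dh$ that multiplies the term of degree $\mu$ on the left by $(-q)^{\ha{\mu,\mu}}w_\mu$. Thus
$$
\gamma(Y_{p_\nu+x_\mu})=Y_{p_{\nu+\mu}+x_\mu},\qquad \gamma(M_{n,m})=(-q)^nM_{n,m+1}.
$$
We also consider
$$
\Xi=\prod_{\alpha\text{ simple}}\Psi(X_{-\alpha})=\sum_{\beta\in\Qrm_+}c_\beta X_{-\beta},\qquad \tau=\gamma\circ\Ad_\Xi^{-1},
$$
where $c_\beta\in\Q(q)$ and $c_0=1$. In cluster terms, $\tau$ is the mutation in all the directions $s_\alpha$ followed by a monomial transformation.

\begin{defn}
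The \emph{Whittaker series} is the unique element $\Sc=\sum_{\beta\in\Qrm_+}J_\beta X_{-\beta}$ of $\Dh$ with $J_0=1$ and $\gamma^{-1}(\Sc)=\Sc\,\Xi$. We write $\phi=\Ad_\Sc$.
\end{defn}

It exists and is unique because the equation amounts to the recursion
\begin{equation}\label{eq:rec}
\big(q^{-\ha{\beta,\beta}}w_\beta-1\big)J_\beta=\sum_{0\le\beta'<\beta}c_{\beta-\beta'}J_{\beta'}.
\end{equation}
The automorphism $\phi$ preserves leading terms. It fixes $w_\nu$ and $X_\mu$ when $\nu$ and $\mu$ are $W$-invariant, since these commute with $\Sc$. The defining equation gives $\gamma^{-1}\phi\gamma=\phi\circ\Ad_\Xi$, that is,
\begin{equation}\label{eq:inter}
\phi\circ\tau=\gamma\circ\phi.
\end{equation}

We need one formula for $\Ad_\Xi^{-1}$. Let $\xi=p_\nu+x_\mu$, where $\ha{\alpha,\nu}\in\{0,\pm1\}$ for all simple $\alpha$, and let $I_\pm(\nu)$ be the set of simple roots with $\ha{\alpha,\nu}=\pm1$. For a set $K$ of simple roots, write $\alpha_K$, $s_K$, $t_K$ for the sums of $\alpha$, $s_\alpha$, $t_\alpha$ over $K$, and put
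$$
Y^\pm_\xi=\prod_{\alpha\in I_\pm(\nu)}\big(1-q^{\pm1}X_{-\alpha}\big)\,Y_\xi=\sum_{K\subset I_\pm(\nu)}Y_{\xi+s_K}.
$$
Since $Y_\xi X_{-\alpha}=q^{2\ha{\alpha,\nu}}X_{-\alpha}Y_\xi$, the difference equation~\eqref{eq:psi} gives
\begin{equation}\label{eq:flip}
\Ad_\Xi^{-1}(Y_\xi^-)=Y_\xi^+.
\end{equation}

\subsection{Toda Hamiltonians and minuscule monopoles}
In this subsection we fix a gauge node of dimension $d$. Its \emph{Toda Hamiltonians} are $H_n=\sum_{\nu\in W\varpi_n}Y^-_{p_\nu}$, for $1\le n\le d$.

\begin{lemma}\label{lem:H}
We have $H_n\in\Lbb_0$, and $\phi(H_n)$ is the $n$-th elementary symmetric polynomial in $w_1,\dots,w_d$.
\end{lemma}

\begin{proof}
The roots in $I_+(\nu)$ are pairwise orthogonal, as are those in $I_-(\nu)$. So $(\nu,K)\mapsto(\nu-\alpha_K,K)$ is a bijection from the pairs with $K\subset I_+(\nu)$ to the pairs with $K\subset I_-(\nu)$. As $p_\nu-t_K=p_{\nu-\alpha_K}+s_K$, we obtain
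$$
H_n=\sum_{\nu\in W\varpi_n}\sum_{K\subset I_-(\nu)}Y_{p_\nu+s_K}=\sum_{\nu\in W\varpi_n}\sum_{K\subset I_+(\nu)}Y_{p_\nu-t_K}.
$$
An exponent in the first sum pairs negatively with $s_\alpha$ only when $\alpha\in I_-(\nu)$, and then the pairing is $-1$. Adding $\alpha$ to $K$ or removing it groups these terms in pairs, so $H_n\in\Lbb_{s_\alpha}$ by (L1). The second sum shows in the same way that $H_n\in\Lbb_{t_\alpha}$.

The second sum is also $\gamma\big(\sum_\nu Y^+_{p_\nu}\big)$, which equals $\tau(H_n)$ by~\eqref{eq:flip}. By~\eqref{eq:inter}, $\phi(H_n)$ is therefore fixed by $\gamma$. A series fixed by $\gamma$ has no terms of nonzero degree, so $\phi(H_n)$ equals its leading term $\sum_{\nu\in W\varpi_n}w_\nu$.
\end{proof}

The next identity is due to Di~Francesco and Kedem~\cite{DFK18}. Proposition~\ref{prop:bfn} allows a short proof.

\begin{lemma}\label{lem:Q}
For $1\le n<d$ we have $q^{2n}M_{n,1}M_{n,-1}=M_{n,0}^2-M_{n+1,0}M_{n-1,0}$.
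\end{lemma}

\begin{proof}
Suppose that the difference of the two sides has a leading term $f\delta_\la^{-1}D_\la$ with $f\ne0$. By Proposition~\ref{prop:bfn}(2), $\la$ is dominant and $f$ is a Laurent polynomial. Necessarily $\la=(2^{n-b},1^{2b},0^{d-n-b})$ for some $b\ge0$. Let $C=\{r\mid\la_r=1\}$. Multiplying out~\eqref{eq:M}, we find that the coefficient of $\delta_\la^{-1}D_\la$ in $M_{n+k,m}M_{n-k,-m}$ is $q^{-2m(n-b)}F_{k,m}$, where
$$
F_{k,m}=\sum_{\substack{I\sqcup I'=C\\|I|=b+k}}\frac{(w_I/w_{I'})^m}{\prod_{r\in I,\ s\in I'}(1-w_s/w_r)(1-q^2w_r/w_s)}.
$$
Thus $f=q^{2b}F_{0,1}-F_{0,0}+F_{1,0}$. For $b=0$ this is $1-1+0=0$.

For $b\ge1$, regard $f$ as a function of one variable $w_r$ with $r\in C$. At both $w_r=0$ and $w_r=\infty$, each denominator has a pole of order $|I'|$ if $r\in I$, and of order $|I|$ if $r\in I'$. So every summand of $f$ is regular at $0$. If $b\ge2$, every summand vanishes at $\infty$. If $b=1$, the values of $q^2F_{0,1}$, $F_{0,0}$, $F_{1,0}$ at $\infty$ are $-1$, $0$, $1$. In either case the Laurent polynomial $f$ is regular at $0$ and vanishes at $\infty$. Hence $f=0$, a contradiction.
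\end{proof}

\begin{lemma}\label{lem:X}
For $1\le n\le d$ we have
\begin{equation}\label{eq:values}
\phi(X_{\varpi_n})=q^{-n(n-1)/2}M_{n,0},\qquad \phi(Y_{p_{\varpi_n}+x_{\varpi_n}})=(-q)^nq^{-n(n-1)/2}M_{n,1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $Y_{p_{\varpi_n}+x_{\varpi_n}}=\tau(X_{\varpi_n})$, the second formula follows from the first and~\eqref{eq:inter}. Put $\varpi_0=0$, and consider the families $Z_n=\phi(X_{\varpi_n})$ and $Z'_n=q^{-n(n-1)/2}M_{n,0}$ for $0\le n\le d$. Both have the form $X_{\varpi_n}+\text{lower terms}$, and they agree for $n=0$ and $n=d$.

Let $1\le n<d$ and $\alpha=\eps_n-\eps_{n+1}$. By~\eqref{eq:flip} we have $\tau^{-1}(X_{\varpi_n})=(1-q^{-1}X_{-\alpha})Y_{x_{\varpi_n}-p_{\varpi_n}}$, so
$$
q^{2n}\tau(X_{\varpi_n})\tau^{-1}(X_{\varpi_n})=(1-qX_{-\alpha})X_{2\varpi_n}=X_{\varpi_n}^2-qX_{\varpi_{n+1}}X_{\varpi_{n-1}}.
$$
Applying $\phi$ gives
\begin{equation}\label{eq:Z}
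q^{2n}\gamma(Z_n)\gamma^{-1}(Z_n)=Z_n^2-qZ_{n+1}Z_{n-1}.
\end{equation}
By Lemma~\ref{lem:Q}, the $Z'_n$ satisfy the same equations.

Suppose that the families differ. Choose $\beta\in\Qrm_+$ minimal such that, for some $n$, the coefficient $c$ of $X_{\varpi_n-\beta}$ in $Z_n-Z'_n$ is nonzero. Then $\beta\ne0$ and $1\le n<d$. Subtract the two copies of~\eqref{eq:Z} and take the coefficient of $X_{2\varpi_n-\beta}$. The products $Z_{n+1}Z_{n-1}$ and $Z'_{n+1}Z'_{n-1}$ start in degree $2\varpi_n-\alpha$, so their contributions cancel by the minimality of $\beta$. What remains is
$$
c\,\big(q^kw_{-\beta}-1\big)+\Ad_{X_{\varpi_n}}(c)\,\big(q^lw_\beta-1\big)=0
$$
for some integers $k,l$. Take a variable that occurs in $w_\beta$ with positive exponent. The rational functions $c$ and $\Ad_{X_{\varpi_n}}(c)$ have the same degree in this variable. So the second summand has larger degree than the first, which is impossible.
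\end{proof}

\subsection{Isomorphism with the pure Coulomb branch algebra}

\begin{lemma}\label{lem:incl}
We have $\Acr_0\subset\phi(\Lbb_0)$.
\end{lemma}

\begin{proof}
We first work over $\Q(q)$. Consider the algebra $\Mc'=\Q(q)\Acr_0\cap\phi(\Q(q)\Lbb_0)$. Let $\mathcal G$ be the set of elements $fX_\la$ such that $\Mc'$ contains an element $fX_\la+\text{lower terms}$. It is closed under products and under linear combinations in a fixed degree. Write $R_\la=\Q(q)R^{W_\la}$. By Lemmas~\ref{lem:H} and~\ref{lem:X}, $\mathcal G$ contains $R_0$ and all $X_\la$ with $\la$ dominant. We claim that it contains $R_\la X_\la$ for every dominant $\la$.

This is clear if $\la$ is $W$-invariant. In general, $R_\la$ is generated over $R_0$ by the power sums
$$
\pi_{i,n}^{(k)}=w_{i,1}^k+\dots+w_{i,n}^k,\qquad 0\ne k\in\Z,\quad \la_{i,n}>\la_{i,n+1}.
$$
For $\varpi=\varpi_{i,n}$ the claim follows from the identity
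$$
\big[fX_\varpi,\pi_{i,d_i}^{(k)}\big]=(q^{2k}-1)\,\pi_{i,n}^{(k)}fX_\varpi.
$$
If $\la=\varpi+\la'$ with $\la'$ dominant, then the description by power sums shows that $R_\varpi R_{\la'}$ spans $R_\la$. Moreover, $\Ad_{X_\varpi}$ preserves $R_\varpi$ and $R_\la$. So $R_\la X_\la=X_\varpi R_\la X_{\la'}$ is spanned by $(R_\varpi X_\varpi)(R_{\la'}X_{\la'})$, and the claim follows by induction. Now Proposition~\ref{prop:bfn}(2) and Lemma~\ref{lem:triang} give $\Mc'=\Q(q)\Acr_0$.

Thus for $A\in\Acr_0$ the element $B=\phi^{-1}(A)$ lies in $\Q(q)\Lbb_0$, and by (L3) it remains to show that $B\in\Tbb$. The ring $\Tbb$ is generated over $\Z[q^{\pm1}]$ by the characters of $T_F$, the monomials in~\eqref{eq:values}, and their inverses. Hence $\phi(\Tbb)\subset\Dh(R_\loc)$. Let $B'$ be the sum of those terms $h_\mu X_\mu$ of $B$ for which $h_\mu\notin R$. Then
$$
\phi(B')=A-\phi(B-B')\in\Dh(R_\loc).
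$$
If $B'\neq0$, a leading term $h_\mu X_\mu$ of $B'$ is also one of $\phi(B')$. This gives $h_\mu\in R_\loc\cap\Q(q)R=R$, a contradiction.
\end{proof}

For the opposite inclusion we bound the leading terms of $\Lbb_0$. This involves only one pair $s_\alpha,t_\alpha$ at a time.

\begin{lemma}\label{lem:newton}
Let $fX_\la$ be a leading term of $B\in\Lbb_0$, and let $\nu$ be maximal among the weights for which $w_\nu$ occurs in $f$. Then $\la$ is dominant, and $\ha{\alpha,\nu}\ge0$ for every simple root $\alpha$ orthogonal to $\la$.
\end{lemma}

\begin{proof}
Fix a simple root $\alpha$ and put $l=\ha{\alpha,\la}$. Let $\Sigma$ be the set of exponents of $B$ in the plane $p_\nu+x_\la+\Z s_\alpha+\Z t_\alpha$. On this plane we use the coordinates $u=(s_\alpha,\cdot)$ and $v=(t_\alpha,\cdot)$. A step along $s_\alpha$ fixes $u$ and changes $v$ by $-2$, while a step along $t_\alpha$ fixes $v$ and changes $u$ by $2$. By~\eqref{eq:pairings} and the maximality of $\la$, we have $u+v\le l$ on $\Sigma$, with equality exactly at the exponents that come from $fX_\la$.

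Let $u_0$ and $v_0$ be the minima of $u$ and $v$ on $\Sigma$. By (L2), the set $\Sigma$ contains
\begin{itemize}
\item a point with $v=v_0$ and $u\ge u_0-2v_0$, so that $l\ge u_0-v_0$;
\item a point with $u=u_0$ and $v\ge v_0-2u_0$, so that $l\ge v_0-u_0$.
\end{itemize}
Hence $l\ge0$. If $l=0$, then $u_0=v_0$, and $v_0\le0$ because $u_0+v_0\le l$. So the first point has $u+v=0$ and $u=-v_0\ge0$. It comes from a monomial $w_{\nu+k\alpha}$ of $f$, and $k\le0$ by the choice of $\nu$. Therefore $\ha{\alpha,\nu}\ge\ha{\alpha,\nu+k\alpha}=-v_0\ge0$.
\end{proof}

\begin{prop}\label{prop:pure}
We have $\phi(\Lbb_0)=\Acr_0$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:triang} to the inclusion $\phi^{-1}(\Acr_0)\subset\Lbb_0$ from Lemma~\ref{lem:incl}. Let $fX_\la$ be a leading term of $B\in\Lbb_0$. By Lemma~\ref{lem:newton}, $\la$ is dominant. Call a weight \emph{$\la$-dominant} if it pairs nonnegatively with all simple roots orthogonal to $\la$. Each $W_\la$-orbit contains exactly one such weight, so there is $f'\in R^{W_\la}$ with the same coefficients as $f$ at all $\la$-dominant weights. By Proposition~\ref{prop:bfn}(2), $\phi^{-1}(\Acr_0)$ contains an element $B'=f'X_\la+\text{lower terms}$. If $f\ne f'$, then $(f-f')X_\la$ is a leading term of $B-B'\in\Lbb_0$ in which no $\la$-dominant weight occurs. This contradicts Lemma~\ref{lem:newton}. So $f=f'$, as required.
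\end{proof}

\section{Cluster description of $\Acr_\Gamma$}

\subsection{The seed of a quiver}
Following~\cite[Definition~5.1 and Remark~5.2]{SS19}, we add to the Toda seed one vector for the lowest weight of each summand $N_a$:
$$
\Pi_\Gamma=\Pi_0\sqcup\{e_a\mid a\in\Gamma_1\},\qquad e_a=p_{\chi_a}.
$$
This is a seed by Lemma~\ref{lem:basis}. We write $\Lbb_\Gamma=\Lbb_{\Pi_\Gamma}$. In the notation of~\cite{SS19}, the vectors $s_\alpha$ and $t_\alpha$ are $e_{s_{i,m}}$ and $e_{t_{i,m}}$, the vector $p_{\theta(a)}$ is $\upsilon(a)$, and $p_{\eps_{k,1}}$ is $\zeta_k$ for a flavor node $k$.

We have $Y_{-e_a}=w_{-\chi_a}$ and $(e_a,p_\nu+x_\mu)=\ha{\chi_a,\mu}$. So~\eqref{eq:div} says that an element $\sum h_\mu X_\mu$ of $\Tbb$ lies in $\Lbb_{e_a}$ if and only if $m_{\chi_a,\mu}$ divides $h_\mu$ for all $\mu$. In other words $\Lbb_{e_a}=\Tbb\cap\Dh_{\chi_a}$, and Theorem~\ref{thm:bz} gives
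\begin{equation}\label{eq:LGamma}
\Lbb_\Gamma=\Lbb_0\cap\bigcap_{a\in\Gamma_1}\Dh_{\chi_a}.
\end{equation}

\subsection{The isomorphism theorem}

\begin{theorem}\label{thm:main}
For every quiver $\Gamma$, with or without 1-cycles, the isomorphism $\phi\colon\Lbb_0\simeq\Acr_0$ restricts to an isomorphism of $\Z[q^{\pm1}]$-algebras
$$
\phi\colon\Lbb_\Gamma\simeq\Acr_\Gamma.
$$
\end{theorem}

\begin{proof}
Let $a\in\Gamma_1$. The form $\ha{\beta,\beta}$ is even on $\Qrm$, so~\eqref{eq:rec} and~\eqref{eq:O} show that $\Sc\in\Dh(\Oc_{\chi_a})$. Since $\Sc=1+\text{lower terms}$, the same holds for $\Sc^{-1}$. Both series are supported on $-\Qrm_+$, and $m_{\chi_a,-\beta}=1$ for $\beta\in\Qrm_+$ by~\eqref{eq:lowest}. Hence $\Sc$ and $\Sc^{-1}$ belong to the ring $\Dh_{\chi_a}$, and $\phi(\Dh_{\chi_a})=\Dh_{\chi_a}$. Combining~\eqref{eq:LGamma} with Propositions~\ref{prop:pure} and~\ref{prop:matter}, we get
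\[
\phi(\Lbb_\Gamma)=\phi(\Lbb_0)\cap\bigcap_{a\in\Gamma_1}\phi(\Dh_{\chi_a})=\Acr_0\cap\bigcap_{a\in\Gamma_1}\Dh_{\chi_a}=\Acr_\Gamma.\qedhere
\]
\end{proof}

\begin{remark}
On $\Lbb_0$, the map $\phi$ coincides with the Whittaker transform $\mathbb W_\Gamma$ of~\cite{SS19}. Both maps are linear over $K_{T_F\times\widetilde\C^\times}(\mathrm{pt})$, and~\eqref{eq:values} are the values that define $\mathbb W_\Gamma$ in~\cite[Proposition~4.6]{SS19}. Every element of $\Tbb$ becomes a polynomial in the monomials of~\eqref{eq:values} after multiplication by a suitable product of them, so these values determine the map. Thus Theorem~\ref{thm:main} contains~\cite[Theorem~5.13]{SS19} exactly as stated there.
\end{remark}

\end{document}
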